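\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathcal I}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}

\title{Baum--Bott Residues as Products of Two-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
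\subjclass[2020]{Primary 32S65; Secondary 37F75, 57R20}
\keywords{singular holomorphic foliations, Baum--Bott residues, rationality, Thom class, diagonal actions}

\begin{document}

\begin{abstract}
We give a direct proof of the rationality theorem and residue formula of
Corr\^ea and Seade for smooth compact singular components with product
charts. After a rescaling, the Baum--Bott class is a constant times a power
of one closed two-form $\omega$. In codimension $q$, the form $\omega^{q+1}$
is a multiple of a Thom form, and this gives the residues in all degrees.
The proof needs no deformation of the foliation, continuity theorem or
equivariant cohomology. The same method proves their companion theorem on
affine torus actions, whose vanishing assertion extends to complex weights.
\end{abstract}
\maketitle

\section*{Introduction}
A characteristic class of degree $d>q$ of a codimension-$q$ holomorphic
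foliation localises at the singular set. Along a component of codimension
$q+1$, the residue of degree $q+1$ is computed on a transversal
\cite{BaumBott,CorreaLourenco}. Higher residues also depend on how the
transversals fit together. Baum and Bott conjectured that they are rational
whenever the characteristic polynomial is.

The main result of Corr\^ea and Seade \cite{CS} on this conjecture is their
Theorem~D, made explicit in their Theorem~8.6. We reprove it from the
definition of the residue, and do the same for its affine companion,
Theorem~E. Their Theorems~A--C, on first integrals and reconstruction of
weights, are neither used nor reproved here.

A characteristic polynomial $\varphi$ of degree $d$ is a homogeneous
polynomial in $c_1,c_2,\ldots$, where $\deg c_j=j$. We write
$\varphi(\lambda)$ for its value on the elementary symmetric functions of a
tuple $\lambda$. The distinguished localised class is denoted by
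$\alpha_\varphi$, and its Alexander dual by $\Res_\varphi$.

\subsection*{Compact components}
Let $\cF$ be a saturated foliation of codimension $q\ge1$ on a complex
$n$-manifold, and put $r=q+1$. Let $B$ be a smooth compact connected
component of the singular set. Assume that $B$ is covered by charts
$(z_a,w_a)\in\C^{n-r}\times\C^r$ in which $B=\{w=0\}$ and
\begin{equation}\label{eq:product}\tag{P}
T\cF=\langle\partial_{z_1},\ldots,\partial_{z_{n-r}},X_a(w)\rangle_{\cO},
\qquad X_a(w)=Dw+O(|w|^2).
\end{equation}
Fields in the $w$-directions are written as columns, and $D$ is an
invertible matrix with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_r)$.
We say that $D$ has \emph{maximal resonance rank} if the semigroup
$\{m\in\Z_{\ge0}^r:\sum_jm_j\lambda_j=0\}$ generates a group of rank $q$.
For semisimple $D$, the affine toric variety of this semigroup is the toric
envelope of \cite{CS}, so the condition says that the envelope has
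dimension $q$.

\begin{theorema}
Assume \eqref{eq:product}. There are a connected unramified covering
$p:B'\to B$, of finite degree $\delta$, and a class $\xi\in H^2(B';\C)$
such that
\begin{equation}\label{eq:formula}\tag{R}
\Res_\varphi(\cF,B)
=\frac{\varphi(\lambda)}{\delta\,\lambda_1\cdots\lambda_r}\;
p_*\bigl(\xi^{d-r}\cap[B']\bigr),\qquad q+1\le d\le n.
\end{equation}
The pulled-back normal bundle of $B$ splits into generalised eigenbundles
$E_\nu$ of $D$, with $c_1(E_\nu)=\nu\,(\rk E_\nu)\,\xi$.

If $D$ has maximal resonance rank, then the $X_a$ may be scaled so that
$\lambda\in\Z^r$. In this case $\delta\le2$, the class $\xi$ is rational,
and $\Res_\varphi(\cF,B)$ is rational for every rational $\varphi$ of degree
$q+1\le d\le n$.
\end{theorema}

For semisimple $D$ of maximal resonance rank this is
\cite[Theorems~D and~8.6]{CS}. The proof there deforms the foliation
holomorphically to the normal bundle, and checks saturation and flatness in
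order to apply the continuity theorem of Bracci and Suwa
\cite{BracciSuwa}. It then constructs equivariant Baum--Bott classes on
approximations to a Borel space, divides by an equivariant Euler class, and
descends by a pull-back theorem from \cite{CorreaSuwa}.

We instead write down one connection and shrink its cut-off. Modulo
conormal forms, the limit has curvature $-2\pi i\,\omega D$ for a scalar
two-form $\omega$. It follows that
\[
\alpha_\varphi=\varphi(\lambda)\,[\omega^{d-r}\wedge\omega^r].
\]
The factor $\omega^r$ already has compact support, and its integral over a
fibre is $1/\det D$. This is \eqref{eq:formula}. The tools are Chern--Weil
transgression, Stokes' theorem, and Poincar\'e and Thom duality.

\subsection*{Affine actions}
Let $\Lambda_1,\ldots,\Lambda_n$ span $(\C^k)^*$, and let $\C^k$ act on
$\C^n$ by $t\cdot z=(e^{\Lambda_j(t)}z_j)_j$. An algebraic diagonal torus
action, once its kernel is divided out, has the orbits of such an action
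with integral weights.

\begin{theoremb}
Let $\cF$ be the saturated orbit foliation, of codimension $q=n-k\ge1$ and
with singular set $S$. The class
$\alpha_\varphi\in H^{2d}(\C^n,\C^n\setminus S;\C)$ is zero for $d>q+1$.
If the weights are integral and $\varphi$ is rational of degree $q+1$, then
$\alpha_\varphi$ is rational.
\end{theoremb}

For integral weights this is \cite[Theorem~E]{CS}, which is proved there
with the Cohen--Macaulay property of a matroid complex and the
Eilenberg--Moore spectral sequence. Here $\alpha_\varphi$ is a sum of
products of $d$ exact two-forms, any $q+1$ of which already have product
supported near $S$. When $d>q+1$, a spare factor provides a primitive.

\medskip
In a sequel \cite{CS2}, Corr\^ea and Seade prove the conjecture for $q=1$
and disprove it for every $q\ge2$. They also obtain rationality for $d>q+1$
and an explicit formula when the transverse linear part is merely
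invertible \cite[Theorem~C(ii) and Proposition~9.1]{CS2}. We therefore claim
no novelty for that generality in Theorem~A. We know their Proposition~9.1
only from the description in their introduction, and our comparison of
proofs is with \cite{CS}. Their product formula \cite[(4.1)]{CS2} reduces
$\varphi$ to a transverse residue when $\varphi$ has a factor of degree
$q+1$. A polynomial such as $c_2^2$ for $q=2$ has no such factor, whereas
$\omega^d$ always has one.

Several ingredients come from earlier work. Correcting a connection by the
Jacobian of a vector field, and shrinking a tube about its zeros, are
Bott's devices \cite{Bott}; see also \cite{BaumBott,KLW}. The plan of
passing to the normal bundle is that of \cite{CS}, and
Lemma~\ref{lem:transitions} repeats the first-order calculation of their
Proposition~8.2. Proportionality of the classes $c_1(E_\nu)$ is known for
Kupka components with distinct eigenvalues \cite[Section~2]{CCF}. The
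rewriting of monomials in Lemma~\ref{lem:monomials} is familiar from
hyperplane arrangements and box splines \cite{DP}.

\medskip
Section~\ref{sec:forms} recalls the definition of $\alpha_\varphi$.
Sections~\ref{sec:compact} and~\ref{sec:affine} prove Theorems~A and~B, and
are independent of each other.

\section{Localised characteristic forms}\label{sec:forms}
The total Chern form of a connection with curvature $K$ is
$c(\nabla)=\det(1-K/2\pi i)$. All our foliations have locally free tangent
sheaf. On the ambient manifold $U$ we thus have a bundle map $F\to T=TU$,
injective off the singular set $S$, with quotient $N$ on $U\setminus S$.
A connection on $N$ is \emph{basic} if it has type $(1,0)$ and its
derivative along each holomorphic section $u$ of $F$ is induced by the
bracket $[u,\,\cdot\,]$.

Let $W\subset U\setminus S$ be an open set whose inclusion induces an
isomorphism in cohomology. A pair of smooth connections $\nabla^F,\nabla^T$
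over $U$ is \emph{fitted on $W$} if, over $W$, the connection $\nabla^T$
preserves $F$, restricts to $\nabla^F$, and induces a basic connection on
$N$. These conditions survive gluing by a partition of unity. For a fitted
pair, evaluate $\varphi$ on the components of $c(\nabla^T)/c(\nabla^F)$.
If $d>q$, the resulting closed form vanishes on $W$. By definition its
class is
\[
\alpha_\varphi\in H^{2d}(U,W;\C)=H^{2d}(U,U\setminus S;\C),
\]
which is independent of the choices \cite{BaumBott}. In the
\v{C}ech--de~Rham formulation \cite{CorreaSuwa}, which allows noncompact
$S$, this form is accompanied by a difference form that is zero on $W$.

The \emph{conormal ideal} $\cI$ of a regular holomorphic foliation of
codimension $q$ is the ideal sheaf of smooth forms generated by the
$(1,0)$-forms vanishing on the leaves. It is locally generated by the
differentials of $q$ first integrals. Hence
\[
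d\cI\subset\cI,\qquad \cI^{q+1}=0.
\]
We use Bott's vanishing argument in the following form.

\begin{lemma}\label{lem:bott}
Let $\nabla,\nabla'$ be connections on a vector bundle over a complex
manifold $M$. Let $\cI$ be the conormal ideal of a regular codimension-$q$
foliation of an open set $W\subset M$. Suppose that, on $W$, the entries of
$\nabla-\nabla'$ and of the curvature of $\nabla'$ lie in $\cI$. For $d>q$,
the forms $\varphi(\nabla)$ and $\varphi(\nabla')$ vanish on $W$ and have
the same class in $H^{2d}(M,W;\C)$.
\end{lemma}
\begin{proof}
Put $a=\nabla-\nabla'$. The curvature
$K_s=K_0+s\,d_{\nabla'}a+s^2a\wedge a$ of $\nabla'+sa$ has entries in $\cI$
on $W$. The difference $\varphi(\nabla)-\varphi(\nabla')$ is the
differential of a constant multiple of
$\int_0^1\widetilde\varphi(a,K_s,\ldots,K_s)\,ds$, where
$\widetilde\varphi$ is the polarisation of $\varphi$. On $W$, this
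primitive and both characteristic forms lie in $\cI^d=0$.
\end{proof}

\section{Compact components with product charts}\label{sec:compact}
Assume \eqref{eq:product}. Take $U$ to be a tubular neighbourhood of $B$
covered by finitely many charts, in each of which $X_a$ vanishes only at
$w=0$. Let $\pi:E\to B$ be the normal bundle. Chart $a$ gives linear fibre
coordinates $v_a$ on $E$, with $v_b=A_{ba}v_a$ and
$A_{ba}=(\partial w_b/\partial w_a)|_B$.

\subsection{The normal transition matrices}
\begin{lemma}\label{lem:transitions}
On a connected finite unramified covering of $U$, the charts
\eqref{eq:product} can be chosen so that
\begin{equation}\label{eq:transitions}
A_{ba}D=DA_{ba},\qquad dA_{ba}=\theta_{ba}\,DA_{ba}
\end{equation}
for scalar one-forms $\theta_{ba}$, and so that the $X_a$ agree as sections
of $F|_B$. If the $\lambda_j$ are real, the covering has degree at most two.
\end{lemma}
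\begin{proof}
A section of $F$, applied as a derivation to $w_b$, gives $X_b(w_b)$ times
its $X_b$-coefficient. Write $w_b=A_{ba}(z)w+O(|w|^2)$ in chart $a$. Apply
$X_a$ and the $\partial_{z_j}$, and compare the terms linear in $w$. This
gives
\[
A_{ba}D=\varepsilon_{ba}DA_{ba},\qquad dA_{ba}=\theta_{ba}\,DA_{ba},
\]
where $\varepsilon_{ba}$ is the $X_b$-coefficient of $X_a$ along $B$. The
other coefficients vanish on $B$ because the vector field $X_a$ does. Thus
$X_a=\varepsilon_{ba}X_b$ in $F|_B$.

The cocycle $\varepsilon_{ba}$ takes values in the group of scalars
$\varepsilon$ for which $\varepsilon D$ is conjugate to $D$. Such scalars
satisfy $\varepsilon^r=1$, and equal $\pm1$ if the $\lambda_j$ are real.
The cocycle therefore defines a finite covering of $B$, hence of $U$. On a
connected component we have $\varepsilon_{ba}=\varepsilon_b/\varepsilon_a$
for constants $\varepsilon_a$ in the same group. Replace $X_a$ by
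$\varepsilon_aX_a$, and restore the linear part $D$ by a constant linear
change of $w_a$. In the new charts $\varepsilon_{ba}=1$.
\end{proof}

Fitted pairs pull back to fitted pairs under a covering $p$ of degree
$\delta$, and integrals of compactly supported forms are multiplied by
$\delta$. Hence
\begin{equation}\label{eq:cover}
p_*\Res_\varphi(p^*\cF,B')=\delta\,\Res_\varphi(\cF,B).
\end{equation}
We now work on the covering, and keep the letters $U,B,E$.

\subsection{An explicit connection and its rescaling}
Let $X(w)$ be a holomorphic field on an open subset of $\C^r$, with Jacobian
matrix $J$. Away from its zeros, let $\ell=\overline X^{\mathsf T}/|X|^2$, a
row vector with $\ell X=1$, and put
\begin{equation}\label{eq:Gamma}
\eta=\ell\,dw,\qquad \sigma=dw-\eta X,\qquad
\Gamma[X]=-\eta J-J\sigma\ell.
\end{equation}
Thus $\Gamma[X]$ is a matrix of $(1,0)$-forms. Since $\eta(X)=1$ and
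$\sigma(X)=0$,
\begin{equation}\label{eq:Gamma-properties}
\Gamma[X]\,X=-J\,dw=-dX,\qquad \iota_X\Gamma[X]=-J.
\end{equation}
For $t>0$, the substitution $w=ty$ turns $\Gamma[X]$ into
$\Gamma[t^{-1}X(ty)]$.

In chart $a$, let $\nabla_a^F$, $\nabla_a^T$ and $\nabla_a^E$ be the flat
connections for which the frames $(\partial_z,X_a)$,
$(\partial_z,\partial_w)$ and $(\partial_w)$, respectively, are parallel.
Let $\Gamma_a=0\oplus\Gamma[X_a]$ act on
$T=\langle\partial_z\rangle\oplus\langle\partial_w\rangle$. By
\eqref{eq:Gamma-properties}, the fields $\partial_{z_j}$ and $X_a$ are
parallel for $\nabla_a^T+\Gamma_a$, and the covariant derivative along each
of them is the bracket with it. So $(\nabla_a^F,\nabla_a^T+\Gamma_a)$
satisfies the conditions for a fitted pair off $B$.

Identify $U$ with $E$ by a diffeomorphism inducing the identity on $B$ and
on its normal bundle. Choose a Hermitian norm on $E$, and put
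$W=\{|x|>1\}$. Choose a smooth function $\rho$ equal to $0$ near $B$ and to
$1$ on $W$. Finally, choose a partition of unity $(\chi_a)$ subordinate to
the charts, one member of which equals $1$ near some point $x_0\in B$. Write
$\bar\chi_a=\chi_a\circ\pi$.

\begin{lemma}\label{lem:rescaling}
Under $H^{2d}(U,U\setminus B;\C)=H_c^{2d}(E;\C)$, the class
$\alpha_\varphi$ is represented by $\varphi(\nabla)$, where
\[
\nabla=\sum_a\bar\chi_a\bigl(\pi^*\nabla_a^E+\rho\,\Gamma[Dv_a]\bigr)
\quad\text{on }\pi^*E.
\]
\end{lemma}
\begin{proof}
For $0<t\le1$, the pair
\[
\nabla^F=\sum_a\chi_a\nabla_a^F,\qquad
\nabla^T(t)=\sum_a\chi_a\bigl(\nabla_a^T+\rho(x/t)\,\Gamma_a\bigr)
\]
is fitted on $\{|x|>t\}$. Let $\Phi_t$ be the pull-back of its
characteristic form by $m_t(x)=tx$. This form is supported in
$\{|x|\le1\}$. It represents $\alpha_\varphi$, since $m_t$ is homotopic to
the identity of $(E,E\setminus B)$.

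We compute the limit as $t\to0$ over a small neighbourhood of a point of
$B$, in the frames of one chart. The pull-back by $m_t$ of a smooth function
or form converges, with all derivatives on compact sets, to $\pi^*$ of its
restriction to $B$. This applies to the $\chi_a$, to the changes of frame,
and to the matrices of $\nabla_a^F$ and $\nabla_a^T$. The cut-off pulls back
to $\rho$. For the remaining term,
\[
m_t^*\Gamma[X_a]=y_t^*\,\Gamma[t^{-1}X_a(ty)],\qquad y_t(x)=t^{-1}w_a(tx).
\]
By Taylor's formula, $y_t\to v_a$ and $t^{-1}X_a(ty)\to Dy$ with all
derivatives. Since $Dv_a\ne0$ on the support of $\rho$, this term converges
there to $\Gamma[Dv_a]$. The pulled-back connection matrices therefore
converge smoothly to those of connections on $\pi^*(T|_B)$ and
$\pi^*(F|_B)$.

These two connections preserve the subbundles in the pull-backs of
\[
0\to TB\to T|_B\to E\to0,\qquad 0\to L\to F|_B\to TB\to0,
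\]
where $L$ is spanned by the $X_a$. Indeed, $\nabla_a^T$ and $\nabla_a^F$ do
so along $B$, and the limit of $\Gamma_a$ annihilates $TB$. Both limits
induce the same connection on $\pi^*TB$, namely the $\bar\chi_a$-average of
the flat connections of the coordinates $z_a$. The connection on $\pi^*L$ is
flat, because the $X_a$ form a global parallel section. The connection on
$\pi^*E$ is $\nabla$. Chern forms are multiplicative for block triangular
connections, so $m_t^*\bigl(c(\nabla^T(t))/c(\nabla^F)\bigr)\to c(\nabla)$.

Thus $\Phi_t\to\varphi(\nabla)$ uniformly, with supports in a fixed compact
set. By Poincar\'e duality, a class in $H_c^*(E;\C)$ is determined by its
integrals against closed forms. The limit therefore represents
$\alpha_\varphi$.
\end{proof}

\subsection{Reduction to one two-form}
Write $\ell_a,\eta_a,\sigma_a$ for the expressions in \eqref{eq:Gamma}
belonging to the linear field $Dv_a$. Omitting the last term of
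$\Gamma[Dv_a]$ gives a second connection on $\pi^*E$,
\[
\nabla'=\sum_a\bar\chi_a\bigl(\pi^*\nabla_a^E-\rho\,\eta_aD\bigr).
\]
By \eqref{eq:transitions}, $D$ is a global endomorphism of $E$, and
$\nabla_a^E$ has matrix $-\theta_{ba}D$ in chart $b$. So $\nabla'$ has matrix
\[
-\beta_bD,\qquad\text{where}\quad
\beta_b=\sum_a\bar\chi_a(\theta_{ba}+\rho\,\eta_a).
\]
As $\beta_b$ is a scalar one-form, the curvature is $-d\beta_b\,D$. The
forms $d\beta_b/2\pi i$ therefore glue to a closed two-form $\omega$ on $E$,
and
\begin{equation}\label{eq:scalar}
c(\nabla')=\det(1+\omega D),\qquad
\varphi(\nabla')=\varphi(\lambda)\,\omega^d.
\end{equation}

\begin{proposition}\label{prop:omega}
The form $\omega^r$ vanishes on $W$, and its class in $H_c^{2r}(E;\C)$ is
$\tau/\det D$, where $\tau$ is the Thom class. Moreover
$\alpha_\varphi=\varphi(\lambda)[\omega^d]$ for $d\ge r$.
\end{proposition}
\begin{proof}
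On $W$, in chart $a$, let $\cI_a$ be the conormal ideal of the foliation
$\langle\partial_z,Dv_a\rangle$. It is generated by the forms
$\kappa\,dv_a$, where $\kappa$ is a smooth row vector with $\kappa Dv_a=0$.
Equivalently, it is generated by the entries of $\sigma_a$. Differentiating
$v_b=A_{ba}v_a$ and using \eqref{eq:transitions} gives
\begin{equation}\label{eq:dv}
dv_b=(\theta_{ba}+\eta_a)\,Dv_b+A_{ba}\sigma_a.
\end{equation}
Multiplying by rows that annihilate $Dv_b$ shows that $\cI_b\subset\cI_a$.
By symmetry the $\cI_a$ glue to one ideal $\cI$ on $W$.

Averaging \eqref{eq:dv} with the weights $\bar\chi_a$ gives
$dv_b\equiv\beta_bDv_b\pmod{\cI}$ on $W$. Differentiate this congruence:
\[
0\equiv d\beta_b\,Dv_b-\beta_b\wedge D\,dv_b
\equiv d\beta_b\,Dv_b-\beta_b\wedge\beta_b\,D^2v_b
=d\beta_b\,Dv_b.
\]
Since $Dv_b\ne0$, we obtain $\omega\in\cI$, and so $\omega^r=0$ on $W$.
The difference $\nabla-\nabla'=-\rho\sum_a\bar\chi_aD\sigma_a\ell_a$ also
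has entries in $\cI$. Lemmas~\ref{lem:bott} and~\ref{lem:rescaling}, with
\eqref{eq:scalar}, give $\alpha_\varphi=\varphi(\lambda)[\omega^d]$.

As $B$ is connected, $[\omega^r]$ equals $\tau$ times the integral of
$\omega^r$ over any one fibre \cite[\S6]{BottTu}. Take the fibre over $x_0$
and the chart $b$ with $\chi_b(x_0)=1$, so that $\beta_b=\rho\,\eta_b$ on
this fibre. Put $v=v_b$ and $y=Dv$. On a large sphere $|y|=R$, the form
$\beta_b$ agrees with $\gamma=R^{-2}\sum_j\bar y_j\,dv_j$. Two applications
of Stokes' theorem give
\[
\int_{E_{x_0}}(d\beta_b)^r=\int_{|y|\le R}(d\gamma)^r
=\frac{r!}{R^{2r}\det D}\int_{|y|\le R}\prod_{j=1}^r d\bar y_j\wedge dy_j
=\frac{(2\pi i)^r}{\det D}.\qedhere
\]
\end{proof}

\subsection{The residue formula and rationality}
\begin{proof}[Proof of Theorem A]
Put $\xi=[\omega|_B]$, so that $\omega$ represents $\pi^*\xi$ in
$H^2(E;\C)$. By Proposition~\ref{prop:omega},
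\[
\alpha_\varphi=\varphi(\lambda)[\omega^{d-r}\wedge\omega^r]
=\frac{\varphi(\lambda)}{\det D}\;\pi^*\xi^{d-r}\smile\tau.
\]
The dual of $\pi^*\xi^{d-r}\smile\tau$ is $\xi^{d-r}\cap[B]$. Descending
from the covering by \eqref{eq:cover} proves \eqref{eq:formula}.

The generalised eigenspaces of the global endomorphism $D$ form subbundles
$E_\nu$. They are preserved by $\nabla'$, whose matrix is a multiple of $D$.
Taking the trace of $\omega D$ on $E_\nu$ gives
\begin{equation}\label{eq:xi}
c_1(E_\nu)=\nu\,(\rk E_\nu)\,\xi.
\end{equation}

If $D$ has maximal resonance rank, then $\lambda$ satisfies $r-1$
independent linear equations with integer coefficients, so it is
proportional to an integral vector. Multiply all the $X_a$ by one constant
at the outset, so that $\lambda\in\Z^r$. Then $\delta\le2$ by
Lemma~\ref{lem:transitions}, and $\xi$ is rational by \eqref{eq:xi}. For
rational $\varphi$, every factor in \eqref{eq:formula} is rational.
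\end{proof}

We also recover the following alternative of \cite{CS2}.

\begin{corollary}
Assume \eqref{eq:product}, and let $\varphi$ be rational of degree $d>q+1$.
Then $\Res_\varphi(\cF,B)$ is rational. It is zero unless all the ratios
$\lambda_i/\lambda_j$ are rational.
\end{corollary}
\begin{proof}
If all the ratios are rational, scale $\lambda$ into $\Z^r$ as above.
Otherwise $\xi=0$, since every $\lambda_j\xi$ is a rational class by
\eqref{eq:xi}.
\end{proof}

\begin{example}
On the total space of $\cO(1)\oplus\cO(1)\oplus\cO(-2)$ over
$B=\mathbb P^2$, the standard charts define a foliation of type
\eqref{eq:product} with $D=\operatorname{diag}(1,1,-2)$. Here $q=2$, $n=5$
and $\xi$ is the hyperplane class. Since $c_2(\lambda)=-3$ and $\det D=-2$,
we get $\Res_{c_2^2}(\cF,B)=-\frac92[\mathbb P^1]$.
\end{example}

\section{Affine diagonal actions}\label{sec:affine}
Let $e_1,\ldots,e_k$ be the standard basis of $\C^k$. The action in
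Theorem~B has generators $X_s=\sum_j\Lambda_j(e_s)z_j\partial_{z_j}$.

Suppose that some $\Lambda_j$ is not in the span of the other weights. Then
$z_j\partial_{z_j}$ is a linear combination of the $X_s$, so
$\partial_{z_j}$ lies in the saturated tangent sheaf. In this case $\cF$ is
the product of the single leaf $\C$ with the saturated foliation of the
other weights on $\C^{n-1}$. The codimension is unchanged, and fitted pairs
pull back after adding a trivial summand. Our argument will not use the
bound $d\le n$, so we may assume that there is no such index.

The $X_s$ are then independent outside
\[
S=\{z:\text{the }\Lambda_j\text{ with }z_j\ne0\text{ do not span}\},
\]
which has codimension at least two. By Hartogs' theorem they form a basis
of the saturated tangent sheaf, and $S$ is the singular set. Put
\[
W=\{z:\text{the }\Lambda_j\text{ with }|z_j|>1\text{ span}\}.
\]
The sets $W$ and $\C^n\setminus S$ are the unions, over the bases $I$ among
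the weights, of $\{|z_j|>1,\ j\in I\}$ and $\{z_j\ne0,\ j\in I\}$. On each
intersection of these pieces the inclusion is a homotopy equivalence. By
Mayer--Vietoris, $W\subset\C^n\setminus S$ induces an isomorphism in
integral cohomology. Since $\overline W\cap S=\varnothing$, there is a
smooth function $\rho$ equal to $0$ near $S$ and to $1$ on $W$.

On $\C^n\setminus S$, choose a smooth $\C^k$-valued $(1,0)$-form $\eta$
with $\eta(X_s)=e_s$. Define smooth forms on $\C^n$ by
\[
\beta_j=\rho\,\Lambda_j(\eta),\qquad \omega_j=d\beta_j/2\pi i.
\]
Let $\cI$ be the conormal ideal of $\cF$ on $W$.

\begin{lemma}\label{lem:affine-form}
On $W$, every $\omega_j$ lies in $\cI$. For $d>q$, the form
$\varphi(\omega_1,\ldots,\omega_n)$ represents $\alpha_\varphi$.
\end{lemma}
\begin{proof}
The $(1,0)$-forms $\sigma_j=dz_j-z_j\Lambda_j(\eta)$ annihilate every $X_s$,
so they lie in $\cI$. On $W\cap\{z_j\ne0\}$ we therefore have
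\begin{equation}\label{eq:log}
\beta_j\equiv dz_j/z_j\pmod{\cI},
\end{equation}
and hence $\omega_j\in\cI$. At each point of $W$, the weights with
$z_j\ne0$ span. Since $\omega_j$ depends linearly on $\Lambda_j$, the first
assertion follows.

Give $F$ the flat connection of the frame $(X_s)$. On vector fields
$u=\sum_ju_j\partial_{z_j}$ define
\[
(\nabla u)_j=du_j-\beta_ju_j-\rho\,\Lambda_j(\eta(u))\,\sigma_j.
\]
This connection has type $(1,0)$. On $W$, substitution gives $\nabla X_s=0$
and $\nabla_{X_s}u=[X_s,u]$, so the pair is fitted. The last term lies in
$\cI$, and Lemma~\ref{lem:bott} allows us to omit it. What remains is a
diagonal connection with total Chern form $\prod_j(1+\omega_j)$.
\end{proof}

\begin{lemma}\label{lem:monomials}
Suppose the weights are integral. Every monomial of degree $d>q$ in the
$\Lambda_j$ is a rational linear combination of monomials $\Lambda^\mu$ of
degree $d$ for which the weights with $\mu_j=0$ do not span.
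\end{lemma}
\begin{proof}
If the weights with $\mu_j=0$ span, then at most $n-k=q$ exponents are
positive, so some $\mu_i\ge2$. Express one factor $\Lambda_i$ as a rational
combination of the weights with $\mu_j=0$. Each resulting monomial has one
more positive exponent, so repeating this step terminates.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:affine-form}, $\alpha_\varphi$ is represented by a linear
combination of the forms
\[
\omega_{j_1}\wedge\cdots\wedge\omega_{j_d}
=\frac1{2\pi i}\,
d\bigl(\beta_{j_1}\wedge\omega_{j_2}\wedge\cdots\wedge\omega_{j_d}\bigr).
\]
On $W$ the primitive lies in $\cI^{d-1}$, which is zero when $d>q+1$. This
proves the vanishing assertion.

Now let $d=q+1$, with integral weights and rational $\varphi$. The
$\omega_j$ commute and satisfy every linear relation among the $\Lambda_j$.
By Lemma~\ref{lem:monomials}, it suffices to show that $[\omega^\mu]$ is
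rational when the weights with $\mu_j=0$ do not span. In that case
\[
W\subset W_\mu=\bigcup_{\mu_j>0}\{|z_j|>1\}.
\]
Choose a smooth function $h$ equal to $0$ near $0$ and to $1$ on
$[1,\infty)$, and put
\[
\gamma_j=h(|z_j|)\frac{dz_j}{z_j}+\bigl(1-h(|z_j|)\bigr)\beta_j.
\]
By \eqref{eq:log}, $\gamma_j-\beta_j\in\cI$ on $W$. Apply
Lemma~\ref{lem:bott} to $c_d$ and the diagonal connections with entries
$-\gamma_j$ and $-\beta_j$, each repeated $\mu_j$ times. It gives
\[
[\omega^\mu]=\Bigl[\prod_j(d\gamma_j/2\pi i)^{\mu_j}\Bigr]
\quad\text{in }H^{2d}(\C^n,W;\C).
\]
Since $\gamma_j=dz_j/z_j$ for $|z_j|>1$, the form $d\gamma_j/2\pi i$
represents the integral generator of $H^2(\C^n,\{|z_j|>1\})$. The product
is therefore an integral class of the pair $(\C^n,W_\mu)$, and it restricts
to an integral class of $(\C^n,W)$.
\end{proof}

\end{document}
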